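\documentclass[leqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Height}{\operatorname{ht}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short construction of noncatenary splinters}
\author{Claude}
\date{Autonomous unpublished manuscript}

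\begin{abstract}
We give a short, elementary proof of the theorem of Loepp and Simpson that a weakly $F$-regular local domain, and hence a splinter of prime characteristic, need not be catenary. The ring is the intersection of a complete local ring $T$ with a subfield of a localization of $T$. The same construction proves their general theorem on weakly $F$-regular precompletions, whose hypothesis we show is also necessary. We end with an explicit example.
\end{abstract}

\maketitle

\section{Introduction}

A Noetherian ring is \emph{catenary} when the length of a saturated chain of prime ideals depends only on its two ends. Nagata showed that a local domain can fail to be catenary \cite{Nag56}, and Ogoma showed that it can do so while being normal \cite{Ogo80} (see also \cite{Hei82}). For $\mathbb{Q}$-algebras, normality is the same as being a \emph{splinter}, that is, a direct summand of each module-finite extension ring. In characteristic $p>0$ the splinter condition is much more restrictive.

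A Noetherian domain $A$ of characteristic $p$ is \emph{weakly $F$-regular} if, for each ideal $I$ and all $r,c\in A$ with $c\neq0$,
\[
cr^q\in I^{[q]}\text{ for all }q=p^e\gg0\quad\Longrightarrow\quad r\in I.
\]
Here $I^{[q]}$ is generated by the $q$th powers of the elements of $I$. Every weakly $F$-regular domain is a splinter \cite[Remark 2.4.1(2)]{DT23}. The purpose of this article is to give a simple proof of the following result of Loepp and Simpson \cite[Theorems A and 4.1]{LS24}.

\begin{Theoremx}\label{main:A} (= Theorem \ref{thm:noncatenary})
In every prime characteristic there is a noncatenary local domain which is weakly $F$-regular, and therefore a splinter.
\end{Theoremx}

Loepp and Simpson derive this from a sufficient condition for a complete local ring to be the completion of a weakly $F$-regular domain \cite[Theorem B]{LS24}. We do not need that result for Theorem \ref{main:A}, but our construction proves it too, along with a converse. The notation is explained in Definition \ref{def:ag}.

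\begin{Theoremx}\label{main:B} (= Theorems \ref{thm:criterion} and \ref{thm:general})
Let $T$ be a reduced complete local ring of characteristic $p>0$ and positive dimension. Fix an approximately Gorenstein sequence $\{I_s\}$ with socle generators $y_s$. Then $T$ is the completion of a weakly $F$-regular local domain $A$ if and only if some nonmaximal prime of $T$ contains every $M_{I_s,y_s}$. When this holds, $\depth T\geq2$, and $T$ is not equidimensional, one can take $A$ noncatenary.
\end{Theoremx}

The ``only if'' direction answers \cite[Question 3]{LS24}. The further hypothesis $y_s^q\notin I_s^{[q]}$ made there is automatic, since otherwise $1\in M_{I_s,y_s}$.

We keep the strategy of \cite{LS24}, which goes back to Loepp and Rotthaus \cite{LR01}: find a subring $A$ with completion $T$ that meets a suitable prime $\fp$ only in zero. For Theorem \ref{main:A} we also keep their choice of $T$. The main saving is in the construction of $A$. Following Heitmann \cite{Hei93,Hei94}, both \cite{LS24} and the earlier paper of Charters and Loepp \cite{CL04} build $A$ from small quasi-local subrings. Each relation $c\in IT$ must be realized in a larger subring, which creates new relations, so the construction involves three nested recursions. Heitmann's completion criterion is then applied to the union.

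We instead find a \emph{field} $K$ in a localization $S$ of $T$ such that $K+T=S$, and we set $A=K\cap T$. The equation $K+T=S$ gives $A/aA\cong T/aT$ for every nonzero $a\in A$. Noetherianity, the completion and the chains of primes can all be read off from this isomorphism, so no relations have to be adjoined and no completion criterion is needed. For Theorem \ref{main:A}, one Frobenius splitting also replaces the use of approximately Gorenstein rings, socle generators and \cite[Proposition 3]{LR01}.

Several ingredients have precedents. The existence of a precompletion with $A\cap\fp=(0)$ whose proper quotients are complete is \cite[Lemma 2.8]{CL04}, so what we offer there is a shorter proof. Choosing transcendental coset representatives by counting is the basic step of \cite{Hei93,CL04}. Intersecting a field with a complete ring is a classical device, developed systematically by Heinzer, Rotthaus and Wiegand \cite{HRW21}. Extensions with $T=A+aT$ are studied by Olberding, and the argument for Proposition \ref{prop:A}(1) is close to that of \cite[Proposition 1.3]{Olb10}.

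\subsection*{Conventions and organization}
Local rings are Noetherian, and $q$ always denotes a power of $p$. A \emph{precompletion} of a complete local ring $T$ is a local subring whose completion is $T$. Two elements of $T$ are \emph{associates} if they differ by a unit factor of $T$.

Section \ref{sec:pre} constructs $A$ and treats weak $F$-regularity. Section \ref{sec:noncat} treats chains of primes and gives an explicit example, and Section \ref{sec:questions} records two questions. The whole proof of Theorem \ref{main:A} consists of Lemma \ref{lem:field}, Proposition \ref{prop:A}, Lemma \ref{lem:split} and Theorem \ref{thm:noncatenary}.

\section{Weakly \texorpdfstring{$F$}{F}-regular precompletions from a subfield}\label{sec:pre}

In this section we construct the precompletions and prove the equivalence in Theorem \ref{main:B}. We begin by fixing the primes that $A$ must avoid.

\begin{setting}\label{setting}
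Let $(T,\fm)$ be a complete local ring containing a field. Let $C$ be a finite nonempty set of nonmaximal primes whose union contains all zerodivisors of $T$. Put
\[
W=T\setminus\bigcup_{P\in C}P,\qquad S=W^{-1}T\supseteq T.
\]
For $P\in C$, let $\pi_P\colon S\to\Frac(T/P)$ be the natural map. An element $s\in S$ is a unit exactly when $\pi_P(s)\neq0$ for all $P\in C$. By prime avoidance, $\fm\cap W\neq\emptyset$.
\end{setting}

For Theorem \ref{main:A}, the set $C$ will be a single prime $\fp$, so that $S=T_\fp$.

\begin{lemma}\label{lem:field}
In Setting \ref{setting}, there is a subfield $K\subseteq S$ with $K+T=S$.
\end{lemma}

\begin{proof}
Let $\kappa=|T/\fm|^{\aleph_0}$, an uncountable cardinal. Fix $g\in\fm\cap W$ and a set $\Lambda\subseteq T$ of representatives for $T/\fm$. Let $E\subseteq T$ be the set of sums $\sum_{i\geq0}\lambda_ig^i$ with $\lambda_i\in\Lambda$. Two such sums with different coefficient sequences differ by a unit times a power of $g$. Hence $|E|=\kappa$ and each $\pi_P$ is injective on $E$. Since $T$ embeds in $\prod_nT/\fm^n$, we also have $|T|\leq\kappa$. Thus $|S|=\kappa$, and we may write $S=\{s_\alpha\mid\alpha<\kappa\}$.

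Let $F$ be the prime field of $T$. Recursively choose $u_\alpha\in s_\alpha+E$ such that, for every $P\in C$,
\[
\pi_P(u_\alpha)\text{ is transcendental over }F\bigl(\pi_P(u_\beta):\beta<\alpha\bigr).
\]
This is possible because at most $\max(\aleph_0,|\alpha|)<\kappa$ elements of $\Frac(T/P)$ are algebraic over the displayed field, each of them rules out at most one element of $s_\alpha+E$, and $C$ is finite.

A nonzero polynomial over $F$ in the $u_\alpha$ has nonzero image under every $\pi_P$, so it is a unit of $S$. Therefore $S$ contains the field $K=F(u_\alpha:\alpha<\kappa)$. Finally, $s_\alpha\in u_\alpha+T\subseteq K+T$ for all $\alpha$.
\end{proof}

Any such field cuts out a precompletion of $T$.

\begin{proposition}\label{prop:A}
In Setting \ref{setting}, let $K\subseteq S$ be a subfield with $K+T=S$, and put $A=K\cap T$. Then:
\begin{enumerate}
\item $A\cap P=(0)$ for all $P\in C$, and every $f\in W$ has an associate in $A$;
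\item $A/I\to T/IT$ is an isomorphism for every nonzero ideal $I$ of $A$, so $IT\cap A=I$ for every ideal $I$ of $A$;
\item $A$ is a (Noetherian) local domain with completion $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Nonzero elements of $K$ are units of $S$, which gives the first claim. For the second we may assume $f\in\fm$. Write $1/f=u+t$ with $u\in K$ and $t\in T$. Then $fu=1-ft$ is a unit of $T$, so $u\neq0$ and $u^{-1}=f(1-ft)^{-1}\in K\cap T$.

(2) Take $0\neq a\in I$. Multiplying $K+T=S$ by $a$ gives $K+aT=S$, and intersecting with $T$ gives $A+aT=T$. Moreover $K\cap aT=a(K\cap T)=aA$. Thus $A/aA\cong T/aT$. Now reduce modulo $I$.

(3) The ring $A$ is a domain because it lies in $K$. If $0\neq a\in I$, then $I/aA$ is an ideal of the Noetherian ring $A/aA\cong T/aT$, so $I$ is finitely generated. If $a\in A\setminus\fm$, then $A/aA\cong T/aT=0$. Hence $A$ is local with maximal ideal $\fm_A=\fm\cap A$, and $\fm_A\neq(0)$ by (1). By (2), $T/\fm_AT$ is a field, so $\fm_AT=\fm$. By (2) again, $A/\fm_A^n\cong T/\fm^n$ for all $n$.
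\end{proof}

We turn to weak $F$-regularity. A ring $D$ of characteristic $p$ is \emph{$F$-split} if there is an additive map $\phi\colon D\to D$ with $\phi(1)=1$ and $\phi(a^pb)=a\phi(b)$ for all $a,b\in D$. The next lemma plays the role of \cite[Proposition 3]{LR01}. Its proof adapts Hochster and Huneke's argument that strongly $F$-regular rings are weakly $F$-regular \cite{HH89}.

\begin{lemma}\label{lem:split}
Let $(D,\fn)$ be an $F$-split local ring and let $T=D\llbracket w\rrbracket$. Let $A\subseteq T$ be a Noetherian domain such that $A\cap\fn T=(0)$ and $IT\cap A=I$ for all ideals $I$ of $A$. Then $A$ is weakly $F$-regular.
\end{lemma}

\begin{proof}
Suppose that $cr^q\in I^{[q]}$ for all $q\gg0$, where $r,c\in A$ and $c\neq0$. Write $c=\sum c_iw^i$ with $c_i\in D$. As $c\notin\fn T$, some $c_n$ is a unit. Fix $q=p^e>n$ with $cr^q\in I^{[q]}$, and define an additive map $\Phi\colon T\to T$ by
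\[
\Phi\Bigl(\sum_{i\geq0}b_iw^i\Bigr)=\sum_{j\geq0}\phi^e\bigl(c_n^{-1}b_{n+jq}\bigr)w^j.
\]
For $t=\sum t_lw^l$ and $b=\sum b_iw^i$, the coefficient of $w^{n+jq}$ in $t^qb$ is $\sum_{l=0}^jt_l^qb_{n+(j-l)q}$, because $n<q$. Hence $\Phi(t^qb)=t\Phi(b)$, and so
\[
r\Phi(c)=\Phi(cr^q)\in\Phi(I^{[q]})\subseteq IT.
\]
The constant term of $\Phi(c)$ is $1$, so $\Phi(c)$ is a unit. Therefore $r\in IT\cap A=I$.
\end{proof}

\subsection{The general criterion}
This subsection is needed only for Theorem \ref{main:B}. We use the notation of \cite{LR01,LS24}.

\begin{definition}\label{def:ag}
Let $(T,\fm)$ be a local ring of characteristic $p$. An \emph{approximately Gorenstein sequence} is a descending sequence $\{I_s\}$ of $\fm$-primary ideals, cofinal with the powers of $\fm$, such that each $T/I_s$ is Gorenstein. We write $y_s\in T$ for a lift of a generator of the socle of $T/I_s$. For an ideal $J\subseteq T$ and $r\in T$, define the ideal
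\[
M_{J,r}=\{c\in T\mid cr^q\in J^{[q]}\text{ for all }q\gg0\}.
\]
It depends only on $J$ and the class of $r$ modulo $J$.
\end{definition}

A standard duality argument compares $M_{J,r}$ with the ideals $M_{I_s,y_s}$.

\begin{lemma}\label{lem:socle}
If $r\notin J+I_s$, then $M_{J,r}\subseteq M_{I_s,y_s}$.
\end{lemma}

\begin{proof}
In the Artinian Gorenstein ring $T/I_s$, every ideal is its own double annihilator \cite[Exercise 3.2.15]{BH93}. So there is $u\in T$ with $uJ\subseteq I_s$ and $ur\notin I_s$. Every nonzero ideal of $T/I_s$ contains the socle, so after replacing $u$ by a multiple we have $ur\equiv y_s\pmod{I_s}$. If $cr^q\in J^{[q]}$, then $cy_s^q\in(uJ)^{[q]}+I_s^{[q]}=I_s^{[q]}$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $(T,\fm)$ be a reduced complete local ring of characteristic $p>0$ and positive dimension, with $I_s$ and $y_s$ as above. The following are equivalent:
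\begin{enumerate}
\item some nonmaximal prime $\fp$ of $T$ contains $M_{I_s,y_s}$ for all $s$;
\item $T$ is the completion of a weakly $F$-regular local domain $A$.
\end{enumerate}
Given $\fp$ as in \textup{(1)}, one can choose $A$ to be the ring of Proposition \ref{prop:A}, where $C$ consists of $\fp$ and the minimal primes of $T$. This ring contains an associate of every nonzerodivisor of $T$ outside $\fp$.
\end{theorem}

\begin{proof}
Assume (1). As $T$ is reduced of positive dimension, the stated set $C$ satisfies Setting \ref{setting}. By Proposition \ref{prop:A}, only weak $F$-regularity remains to be checked. Let $I$ be an ideal of $A$ and $r\in A\setminus I$. Then $r\notin IT$, so $r\notin IT+I_s$ for some $s$ by Krull's intersection theorem. Lemma \ref{lem:socle} gives $A\cap M_{IT,r}\subseteq A\cap\fp=(0)$, as required.

Assume (2). Lemma \ref{lem:socle} shows that the ideals $M_{I_s,y_s}$ increase with $s$, so one of them, say $M=M_{I_t,y_t}$, contains all the others. Since $I_t$ is $\fm$-primary, we have $I_t=IT$ for $I=I_t\cap A$, and we may take $y_t\in A$. If $c\in M\cap A$, then $cy_t^q\in I^{[q]}T\cap A=I^{[q]}$ for $q\gg0$. As $y_t\notin I$, this forces $c=0$. Since $A$ is not a field, $M$ therefore contains no power of $\fm$, and so it lies in a nonmaximal prime.
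\end{proof}

\section{Noncatenary splinters}\label{sec:noncat}

We now prove Theorem \ref{main:A} and the last assertion of Theorem \ref{main:B}. In both cases the failure of catenarity is visible in a single quotient $A/aA$.

\begin{theorem}\label{thm:noncatenary}
Let $k$ be any field of characteristic $p>0$. Then $T=k\llbracket x,y,z,w\rrbracket/(xy,xz)$ is the completion of a weakly $F$-regular local domain that is not catenary.
\end{theorem}

\begin{proof}
Write $T=D\llbracket w\rrbracket$ with $D=k\llbracket x,y,z\rrbracket/(xy,xz)$. We first check that $D$ is $F$-split. Let $\lambda\colon k\to k$ be a $k^p$-linear projection onto $k^p$ followed by the $p$th root. With $\mu$ running over the monomials, the map $\sum a_\mu\mu\mapsto\sum\lambda(a_{\mu^p})\mu$ is a Frobenius splitting of $k\llbracket x,y,z\rrbracket$. It descends to $D$, since $\mu^p\in(xy,xz)$ implies $\mu\in(xy,xz)$.

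The zerodivisors of $T$ form the set $(x)\cup(y,z)$, which lies in the nonmaximal prime $\fp=(x,y,z)$. Apply Lemma \ref{lem:field} and Proposition \ref{prop:A} with $C=\{\fp\}$. The resulting local domain $A$ has completion $T$, and it is weakly $F$-regular by Lemma \ref{lem:split}.

Let $a\in A$ be an associate of $w$. Then $A/aA\cong T/wT=D$. The ring $D$ has the saturated chains
\begin{equation}\label{eq:chains}
(x)\subsetneq(x,y)\subsetneq(x,y,z)\qquad\text{and}\qquad(y,z)\subsetneq(x,y,z),
\end{equation}
each starting at a minimal prime. Their preimages in $A$ start at primes minimal over $aA$, which have height one by the principal ideal theorem. Placing $(0)$ at the bottom, we obtain saturated chains of lengths $3$ and $2$ from $(0)$ to the maximal ideal of $A$.
\end{proof}

For a general $T$ we only have to find a substitute for $w$. As in \cite[Lemma 2.8 and Theorem 2.10]{ABKLS19}, we look for a prime that lies on a component of small dimension and on no other component.

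\begin{theorem}\label{thm:general}
In Setting \ref{setting}, suppose that $\depth T\geq2$ and that $T$ is not equidimensional. Then the ring $A$ of Proposition \ref{prop:A} is not catenary. In particular, this applies to the weakly $F$-regular ring constructed in Theorem \ref{thm:criterion}.
\end{theorem}

\begin{proof}
Choose a minimal prime $P_0$ with $n=\dim T/P_0<\dim T$. Since $P_0$ is an associated prime, $n\geq\depth T\geq2$ \cite[Theorem 17.2]{Mat86}. Let $\Sigma$ be the finite set of nonmaximal primes that are minimal over $P_0+P'$ for some minimal prime $P'\neq P_0$. By prime avoidance and Proposition \ref{prop:A}(1), there is a nonzero $a\in\fm\cap A$ that lies in no member of $\Sigma$. It is a nonzerodivisor of $T$, so $a\notin P_0$.

Let $Q$ be a prime minimal over $P_0+aT$. Then $\Height(Q/P_0)=1<n$, so $Q\neq\fm$. If $Q$ contained a minimal prime $P'\neq P_0$, it would be minimal over $P_0+P'$ and so belong to $\Sigma$, although $a\in Q$. Hence every prime inside $Q$ contains $P_0$, and $Q$ is minimal over $aT$.

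Since $A/aA\cong T/aT$, the prime $\fq=Q\cap A$ is minimal over $aA$, and $A/\fq\cong T/Q$. Thus
\[
\Height\fq+\dim A/\fq=1+\dim T/Q\leq n<\dim A,
\]
which is impossible in a catenary local domain.
\end{proof}

\subsection{An explicit example}
Loepp and Simpson ask for an explicit noncatenary weakly $F$-regular local ring \cite[Question 1]{LS24}. Lemma \ref{lem:split} supplies one, and with it a second proof of Theorem \ref{main:A} that uses no transfinite recursion. The field $K$ is replaced by a Laurent polynomial ring.

The construction, and the use of flatness to prove that its output is Noetherian, are due to Heinzer, Rotthaus and Wiegand \cite{HRW21}. Their method is applied to Fermat hypersurfaces in \cite[\S3.1]{LS24}. As far as we recall, the ring below is essentially the ``Ogoma-like'' example of \cite{HRW21}. We claim no novelty for the ring itself; the point is that it is weakly $F$-regular.

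\begin{setting}\label{setting:explicit}
Let $k=\mathbb{F}_p$, and let $\alpha,\beta,\gamma\in wk\llbracket w\rrbracket$ be algebraically independent over $k(w)$. Put $X=x+\alpha$, $Y=y+\beta$, $Z=z+\gamma$, and
\[
U=\frac{k\llbracket w\rrbracket[x,y,z]}{(xy,xz)},\qquad R=k[w^{\pm1},X,Y,Z]\subseteq U[1/w],\qquad B=R\cap U.
\]
Let $A$ be the localization of $B$ at $(x,y,z,w)U\cap B$.
\end{setting}

\begin{theorem}\label{thm:explicit}
The ring $A$ of Setting \ref{setting:explicit} is a noncatenary weakly $F$-regular local domain.
\end{theorem}

\begin{proof}
Let $L=k((w))$ and $V=U[1/w]=L[x,y,z]/(xy,xz)$. The map $V\to L$ that kills $x,y,z$ sends $X,Y,Z$ to $\alpha,\beta,\gamma$. So $R$ is a polynomial ring over $k[w^{\pm1}]$, and
\begin{equation}\label{eq:avoid}
R\cap(x,y,z)V=(0).
\end{equation}

We claim that $V_Q$ is flat over $R$ for each prime $Q$ of $V$. If $Q=(x,y,z)$, then $V_Q$ contains $\Frac(R)$ by \eqref{eq:avoid}. Otherwise $Q$ omits one of $x,y,z$, and $V_Q$ is a localization of $V/(y,z)=L[X]$ or of $V/(x)=L[Y,Z]$. These two $R$-algebras are $R\otimes_{R'}L$, for $R'=k[w^{\pm1},Y,Z]$ and $R'=k[w^{\pm1},X]$ respectively. They are flat because $R'$ embeds in the field $L$. Thus $V$ is flat over $R=B[1/w]$, and hence over $B$.

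The subring $k[w,X,Y,Z]$ of $B$ maps onto $U/wU$. Hence $U=B+w^nU$ for all $n$, so $R+U=V$ and there is an exact sequence of $B$-modules
\[
0\longrightarrow B\longrightarrow R\oplus U\longrightarrow V\longrightarrow0.
\]
The outer terms are flat, so $U$ is flat over $B$. The completion of $U$ at $(x,y,z,w)$ is the ring $T=D\llbracket w\rrbracket$ of Theorem \ref{thm:noncatenary}, so $A\to T$ is faithfully flat. Therefore $IT\cap A=I$ for all ideals $I$, and in particular the domain $A$ is Noetherian. By \eqref{eq:avoid}, $A$ embeds in $T/(x,y,z)=k\llbracket w\rrbracket$. Lemma \ref{lem:split} now shows that $A$ is weakly $F$-regular.

Finally, $R\cap wU=w(R\cap U)=wB$, so $B/wB\cong U/wU$. Thus $A/wA$ is the localization of $k[x,y,z]/(xy,xz)$ at $(x,y,z)$. The chains \eqref{eq:chains} show, as before, that $A$ is not catenary.
\end{proof}

\section{Questions}\label{sec:questions}

Loepp and Simpson also construct factorial precompletions by a separate argument \cite[Theorem D]{LS24}, which we have not reproved.

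\begin{question}
Is there an equally short construction of precompletions that are UFDs?
\end{question}

They also ask about splinters in mixed characteristic \cite[Question 4]{LS24}. There the Frobenius splitting of Lemma \ref{lem:split} is not available.

\begin{question}
For which complete local rings $(D,\fn)$ of mixed characteristic is every precompletion $A$ of $D\llbracket w\rrbracket$ with $A\cap\fn D\llbracket w\rrbracket=pA$ a splinter?
\end{question}

\end{document}
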